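\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Iso}{\operatorname{Iso}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\rk}{\operatorname{rank}}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\SDH}{\mathcal{SDH}}
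\newcommand{\DHall}{\mathcal{DH}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\T}{{\mathbb T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hall algebras of orbit categories]{Hall Algebras of Orbit Categories and Twisted Cocenters of Derived Hall Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ct$ be a triangulated category over a finite field and $F$ an autoequivalence whose orbit category $\ct/F$ is Hom-finite. We define a multiplication on the twisted cocenter $\ch/\operatorname{span}\{xy-F(y)x\}$ of the Hall algebra $\ch$ of $\ct$, and prove that the objects of $\ct/F$ form a basis over its Cartan part. Thus every such orbit category has a Hall algebra, whether or not it is triangulated. For a hereditary abelian category, we show that the semi-derived Ringel-Hall algebras of all periods and the odd-periodic derived Hall algebras are the twisted cocenters of their $\Z$-graded versions. In particular, quantum groups and split $\imath$quantum groups are obtained from the bounded derived category by taking a trace. For an arbitrary finite-dimensional algebra, we embed the twisted cocenter in Bridgeland's Hall algebra and determine when the two coincide.
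\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
By the theorems of Ringel \cite{R} and Green \cite{Gr}, the Hall algebra of a quiver contains the positive part of a quantum group. In the 1990s Xiao proposed to obtain the whole quantum group from the derived category of the quiver (see \cite[Section 1]{CDX} for the history). Peng and Xiao \cite{PX} carried this out for Lie algebras by means of the root category $\cd^b(\ca)/[2]$.

The Hall algebra of $\cd^b(\ca)$ itself was constructed by To\"en \cite{T} and by Xiao and Xu \cite{XX}, after earlier work of Kapranov \cite{Kap}. It is an infinite chain of copies of the Ringel-Hall algebra, and in Dynkin type Hernandez and Leclerc \cite{HL} identified it with a quantum Grothendieck ring. One cannot make it periodic by imposing the relations $x=x[2]$. Distant copies in the chain commute up to scalars, so this quotient collapses.

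Periodic Hall algebras were therefore built by new counts inside the periodic categories. Xu and Chen \cite{XC} treated odd periods. Bridgeland \cite{Br} realized quantum groups by $\Z/2$-graded complexes of projectives. His construction was extended to Frobenius categories by Gorsky \cite{Gor}, to all hereditary categories by Lu and Peng \cite{LuP}, and to $\imath$quantum groups by Lu and Wang \cite{LW}. Lin and Peng defined the semi-derived Ringel-Hall algebra $\SDH_\Z(\ca)$ of bounded complexes in \cite{LP1} and its analogue $\SDH_{\Z/t}(\ca)$ of any period $t$ in \cite{LP2}, where they compared the latter with the Xu-Chen algebra $\DHall_{\Z/t}(\ca)$ for odd $t$. Zhang \cite{Z} expressed the periodic structure constants of a hereditary category by derived Hall numbers of $\cd^b(\ca)$. More recently, Gorsky and Haiden \cite{GH} considered odd Calabi-Yau categories, and Chen, Ding and Xu \cite{CDX} attached a Hall algebra to every Hom-finite idempotent complete triangulated category.

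These results leave two questions open. Is there an operation on algebras which turns the Hall algebra of the derived category into the quantum group? And does an orbit category have a Hall algebra when it is not triangulated? The second question arises as soon as one leaves the hereditary case, since orbit categories then lack cones in general \cite{Ke}.

We answer both questions with one construction. For an algebra $A$ with an automorphism $F$, consider the twisted cocenter and its universal trace
$$A_F=A/\operatorname{span}\{xy-F(y)x\},\qquad \tr:A\to A_F.$$
In general $A_F$ is only a vector space. If $x$ commutes with $F^n(y)$ for large $n$, however, then
$$\tr(x)\circ\tr(y)=\tr\big(x\,F^n(y)\big)\qquad(n\gg0)$$
makes it an algebra. We prove the following statements about it.
\begin{itemize}
\item[(1)] For every Hom-finite orbit category $\ct/F$ of an idempotent complete triangulated category, the twisted cocenter of the Hall algebra of $\ct$ is free over a quantum torus on the objects of $\ct/F$ (Theorem \ref{thm orbit}). No enhancement is needed.
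\item[(2)] For every finitely generated $\Z$-graded algebra, the twisted cocenter of the Hall algebra of graded modules embeds in the Hall algebra of all modules (Theorem \ref{thm embedding}). The same holds for Bridgeland's Hall algebra of any finite-dimensional algebra and any period, with equality exactly when all periodic complexes are gradable (Theorem \ref{thm Frobenius}).
\item[(3)] For every hereditary $\ca$ and $F=[-t]$ there are algebra isomorphisms
$$\SDH_\Z(\ca)_F\cong\SDH_{\Z/t}(\ca),\qquad \DHall(\cd^b(\ca))_F\cong\DHall_{\Z/t}(\ca),$$
the first for all $t\geq1$ and the second for odd $t$ (Theorems \ref{thm SDH} and \ref{thm odd}). In the second the trace relation carries a scalar factor.
\end{itemize}
The cases $t=2$ and $t=1$ of (3) give the Drinfeld double and the split $\imath$quantum group (Corollaries \ref{cor double} and \ref{cor iquantum}).

Several of the ideas have precedents. The product $\circ$ is an associative analogue of the bracket $\sum_n[x,F^ny]$ on the coinvariants of a Lie algebra, as in the work of Golenishcheva-Kutuzova and Kac \cite{GK}. Nill and Szlach\'anyi \cite{NS} found the Drinfeld double of a finite-dimensional Hopf algebra as the symmetry of an infinite chain. The filtration in the proof of (1) is modelled on the PBW theorems of \cite{GP,BG,CDX}. The map in (2) counts filtrations, which were used to compare the cyclic and the infinite linear quiver by Varagnolo and Vasserot \cite{VV}, and in the spiral induction of Lusztig and Yun \cite{LY}.

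Section \ref{sec cocenter} constructs the multiplication on twisted cocenters and proves a basis theorem. Section \ref{sec orbit} applies both to orbit categories. In Section \ref{sec filtered} we study filtered representations and obtain the embedding for Ringel-Hall algebras. The comparison with the semi-derived and the periodic derived Hall algebras is made in Section \ref{sec main}.

\section{Twisted cocenters of local algebras}\label{sec cocenter}
We fix a finite field $k$ with $q$ elements and put $v=\sqrt q$. Hall algebras, and the algebras of this section, are unital algebras over $\K=\Q(v)$.

\subsection{The multiplication}
Let $A$ be an algebra graded by an abelian group $L$. Let $F$ be an automorphism of $A$ which acts on degrees through an automorphism of $L$. Let $\theta:L\times L\to\K^\times$ be a bicharacter such that
\begin{equation}\label{eq theta}
\theta(x,y)\,\theta(Fy,x)=1.
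\end{equation}
Inside $\theta$, a homogeneous element stands for its degree. Applying \eqref{eq theta} twice gives $\theta(Fx,Fy)=\theta(x,y)$. We take $L=0$ and $\theta=1$ unless we say otherwise.

\begin{definition}
The twisted cocenter $A_F$ is the quotient of $A$ by the span of all $xy-\theta(x,y)F(y)x$ with $x,y$ homogeneous, and $\tr:A\to A_F$ is the projection. We call $A$ local with respect to $F$ if any homogeneous $x,y$ satisfy
\begin{equation}\label{eq local}
F^n(y)\,x=\theta(F^ny,x)\,x\,F^n(y)
\end{equation}
for all sufficiently large $n$.
\end{definition}
Taking $x=1$ in the defining relation shows that $\tr(Fy)=\tr(y)$.

\begin{proposition}\label{prop product}
If $A$ is local, then $A_F$ is an associative algebra with unit $\tr(1)$ under
$$\tr(x)\circ\tr(y)=\tr\big(xF^N(y)\big).$$
Here $N$ is any integer such that \eqref{eq local} holds for all $n>N$.
\end{proposition}
\begin{proof}
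If \eqref{eq local} holds for $n+1$, then \eqref{eq theta} gives
$$\tr(xF^ny)=\theta(x,F^ny)\tr\big(F^{n+1}(y)x\big)=\tr(xF^{n+1}y).$$
So the formula does not depend on $N$ and defines a bilinear map $A\times A\to A_F$. Let a prime denote the application of a large power of $F$. Then
\begin{align*}
\tr(aby')&=\theta(y',b)^{-1}\tr(ay'b)=\theta(a,b)\tr\big(F(b)ay'\big),\\
\tr(xa'b')&=\theta(x,b')\theta(a,b)\tr\big(F(b')xa'\big)=\theta(a,b)\tr\big(xF(b')a'\big).
\end{align*}
Hence the map factors through $A_F\times A_F$. Given $x,y,z$, choose one $N\geq0$ that serves for the pairs $(x,y)$, $(x,z)$ and $(y,z)$. Then $2N$ serves for $(xF^Ny,z)$, and $N$ serves for $(x,yF^Nz)$. So both triple products equal $\tr(x\,F^Ny\,F^{2N}z)$. The assertion about the unit follows from $\tr(Fy)=\tr(y)$.
\end{proof}

\begin{remark}
A homomorphism of local algebras that is compatible with $F$ and $\theta$ induces an algebra homomorphism of twisted cocenters. For $\theta=1$, a telescoping sum gives
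$$\tr(x)\circ\tr(y)-\tr(y)\circ\tr(x)=\sum_{n\in\Z}\tr\big([x,F^ny]\big).$$
\end{remark}

\subsection{A basis of $A_F$}
Let $G$ be an abelian group with an automorphism $F$ that fixes no nonzero element. Let $I$ be a set with a permutation $F$ that has no finite orbit. Write $\N[I]$ for the free commutative monoid on $I$, and put
$$M=G\oplus\N[I],\qquad G_F=G/(1-F)G,\qquad M_F=G_F\oplus\N[I/F].$$

\begin{definition}\label{def triangular}
A homogeneous basis $\{b_m\}_{m\in M}$ of $A$ with $b_0=1$ is triangular if there is a function $e:M\to\N$, factoring through $\N[I/F]$, such that
\begin{itemize}
\item[(i)] $F(b_m)\in\K^\times b_{Fm}$;
\item[(ii)] $b_mb_n$ is the sum of a nonzero multiple of $b_{m+n}$ and a linear combination of elements $b_p$ with $e(p+l)<e(m+n+l)$ for all $l\in M$;
\item[(iii)] $b_mb_n\in\K^\times b_{m+n}$ if $m\in G$ or $n\in G$.
\end{itemize}
\end{definition}

The leading terms of the trace relations are described by a two-dimensional semi-simplicial set $\Delta$. Its $r$-simplices are the elements of $M^{r+1}$. The edge $(m,n)$ goes from $m+n$ to $m+Fn$, and the triangle $(l,m,n)$ has the faces $(l+m,n)$, $(l,m+n)$ and $(l+Fn,m)$.

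\begin{lemma}\label{lem simply connected}
The connected components of $\Delta$ correspond to the elements of $M_F$, and each of them is simply connected.
\end{lemma}
\begin{proof}
We call the edge $(p-n,n)$ the \emph{move of $n$ at $p$}. It exists whenever $p-n\in M$. The moves of elements of $I$ are called \emph{simple}. A move preserves the image of $p$ in $M_F$. Conversely, vertices with the same image are joined by a move of an element of $G$, simple moves and their inverses. This proves the first assertion.

The triangles say the following. If $m+n$ can be moved at $p$, then moving $n$ and then $m$ is homotopic to moving $m+n$, and hence to moving $m$ and then $n$. In particular the move of $0$ is trivial. Moves of elements of $G$ always exist, compose additively, and commute with all other moves. So a loop is homotopic to the move of some $g\in G$ followed by simple moves and their inverses. Along it the $G$-component changes by $Fg-g$, which forces $g=0$.

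If distinct $i,j\in I$ can both be moved at $p$, then so can $i+j$, and the two moves commute. Thus an inverse simple move followed by a simple move can be either cancelled or replaced by a simple move followed by an inverse one. After finitely many such steps the loop consists of a path $u$ followed by the inverse of a path $w$, where $u$ and $w$ are sequences of simple moves from $p$ to the same vertex $p'$.

We show that $u$ and $w$ are homotopic by induction on the length of $u$. If $s\in\N[I]$ is the sum of the elements moved along such a path, then $p'-p=Fs-s$. Since $F-1$ is injective on $\Z[I]$, the paths $u$ and $w$ move the same elements with the same multiplicities. Let $u$ begin with the move of $i$. Along $w$, the element $i$ remains movable until it is first moved. So this move commutes with all earlier moves of $w$ and can be brought to the front. Now cancel it from both paths.
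\end{proof}

\begin{theorem}\label{thm basis}
Let $\{b_m\}$ be a triangular basis of $A$.
\begin{itemize}
\item[(1)] If $m$ runs through any set of representatives of $M_F$ in $M$, then the elements $\tr(b_m)$ form a basis of $A_F$.
\item[(2)] If $A$ is local, then the $\tr(b_g)$ with $g\in G$ span a twisted group algebra $\T$ of $G_F$. Moreover $A_F$ is a free left $\T$-module on the $\tr(b_m)$, where $m$ runs through any set of representatives of $\N[I/F]$ in $\N[I]$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Put $C_r=A^{\otimes(r+1)}$ for $r=0,1,2$. Define the face maps $d_0,d_1$ on $x\otimes y$ and $d_0,d_1,d_2$ on $x\otimes y\otimes z$ to be
$$xy,\quad \theta(x,y)F(y)x\qquad\text{and}\qquad xy\otimes z,\quad x\otimes yz,\quad \theta(xy,z)F(z)x\otimes y.$$
The simplicial identities follow from associativity and \eqref{eq theta}. The alternating sums $\partial$ make $C_\bullet$ a complex with $H_0(C_\bullet)=A_F$.

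Give $b_{m_0}\otimes\cdots\otimes b_{m_r}$ the filtration degree $e(m_0+\cdots+m_r)$. By (i) and (ii), the face maps preserve this increasing filtration. The graded space $\gr C_r$ is a sum of lines indexed by the $r$-simplices of $\Delta$, and each face map sends the line of a simplex isomorphically to the line of the corresponding face. Therefore $\gr C_\bullet$ is the chain complex of $\Delta$ with coefficients in a local system of rank one. By Lemma \ref{lem simply connected}, $H_1(\gr C_\bullet)=0$, and any choice of one vertex in each component gives a basis of $H_0(\gr C_\bullet)$.

Let $x\in\partial C_1$ have filtration degree at most $d$, and write $x=\partial y$ with $y$ of least possible degree. If this degree exceeded $d$, then the symbol of $y$ would be a cycle in $\gr C_1$, hence a boundary. Subtracting an element of $\partial C_2$ would then lower the degree of $y$. So $y$ has degree at most $d$. It follows that $\gr A_F=H_0(\gr C_\bullet)$. As the filtration is exhaustive and bounded below, this proves (1).

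(2) By (i), (iii) and the trace relation, $\tr(b_{g+m})$ is a nonzero multiple of $\tr(b_{Fg+m})$ for $g\in G$. Hence $\tr(b_g)\circ\tr(b_m)=\tr(F^{-N}(b_g)b_m)$ is a nonzero multiple of $\tr(b_{g+m})$. Now apply (1).
\end{proof}

\section{Hall algebras of orbit categories}\label{sec orbit}
From now on, exact and triangulated categories are essentially small, $k$-linear and idempotent complete, with finite $\Hom$ and $\Ext^1$. An exact or triangle autoequivalence $F$ of such a category $\cc$ is called \emph{wandering} if, for all $X,Y$,
$$\Hom(X,F^nY)=0=\Ext^1(X,F^nY)\qquad(|n|\gg0).$$
The orbit category $\cc/F$ has the objects of $\cc$ and the morphism spaces $\bigoplus_n\Hom(X,F^nY)$. For triangulated $\cc$, the functor $F$ is wandering exactly when $\cc/F$ is Hom-finite. Let $I$ be the set of isomorphism classes of indecomposable objects of $\cc$, so that $\Iso(\cc)=\N[I]$. Put
$$h(X,Y)=\dim_k\Hom_{\cc/F}(X,Y),\qquad e(X)=h(X,X).$$
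The first part of the next lemma is standard in covering theory; compare \cite{GG}.

\begin{lemma}\label{lem orbit}
Let $F$ be wandering.
\begin{itemize}
\item[(1)] $F$ has no finite orbit on $I$. Indecomposable objects of $\cc$ have local endomorphism rings in $\cc/F$, and $\Iso(\cc/F)=\N[I/F]$.
\item[(2)] If $Y\to E\to X$ is a nonsplit conflation or triangle, then $e(E\oplus W)<e(X\oplus Y\oplus W)$ for every $W$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) A nonzero $F$-periodic object would contradict the definition. Let $X$ be indecomposable and let $R=\bigoplus_nR_n$ be its graded endomorphism ring in $\cc/F$. For $n\neq0$ we have $X\not\cong F^nX$, so $R_nR_{-n}\subseteq\operatorname{rad}R_0$. Thus $\operatorname{rad}R_0\oplus\bigoplus_{n\neq0}R_n$ is an ideal with a division ring as quotient. It is finite-dimensional and spanned by nilpotent elements, hence nilpotent by Wedderburn's theorem. So $R$ is local. If $X$ and an indecomposable $Y$ become isomorphic in $\cc/F$, then $1_X$ is a sum of composites $X\to F^nY\to X$. One of them is invertible, so $X\cong F^nY$. The Krull-Schmidt theorem gives the last assertion.

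(2) After replacing $X$ by $X\oplus W$ we may assume that $W=0$. The long exact sequences give $h(E,E)\leq h(X,E)+h(Y,E)$ and $h(Y,E)\leq h(Y,X)+h(Y,Y)$. They also give $h(X,E)<h(X,X)+h(X,Y)$, since $1_X$ does not lift to $E$.
\end{proof}

We recall three Hall algebras. The Ringel-Hall algebra $\ch(\ce)$ of an exact category has the basis $\Iso(\ce)$ and the product
$$[X]\diamond[Y]=\frac1{|\Hom(X,Y)|}\sum_{\delta\in\Ext^1(X,Y)}[E_\delta],$$
where $E_\delta$ is the middle term of $\delta$.

Next let $\ct$ be triangulated. To a triangle $X\to E_\delta\to Y\xrightarrow{\delta}X[1]$ attach the triple $\gamma_\delta=(d,p,m)$, where $d=[E_\delta]-[X]-[Y]\in\Z[I]$ and $p,m$ are the additive functions on $\Z[I]$ given by
$$p(W)=\rk\Hom(W,\delta),\qquad m(W)=\rk\Hom(\delta,W[1]).$$
These triples generate a group $\Gamma$, whose elements are written $\alpha=(d_\alpha,p_\alpha,m_\alpha)$. By \cite[Theorem 1.1]{CDX}, there is an associative algebra $\ch_q(\ct)$ with basis $w_{\alpha,X}$, where $\alpha\in\Gamma$ and $X\in\Iso(\ct)$, and with the product
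\begin{equation}\label{eq CDX}
w_{\alpha,X}w_{\beta,Y}=q^{-p_\alpha(d_\beta)+m_\beta(X)+p_\alpha(Y)}\sum_{\delta\in\Hom(Y,X[1])}w_{\alpha+\beta+\gamma_\delta,E_\delta}.
\end{equation}

Finally, suppose that all the spaces $\bigoplus_i\Hom_\ct(X,Y[i])$ are finite. With $h^i=\dim_k\Hom(X,Y[i])$, put
$$\chi(X,Y)=\sum_i(-1)^ih^i,\qquad \varepsilon(X,Y)=\sum_{i\geq1}(-1)^ih^i-\sum_{i\leq0}(-1)^ih^i.$$
The derived Hall algebra of \cite{T,XX}, normalized as in \cite{XX2} and twisted by $v^\chi$, is denoted by $\DHall(\ct)$. It is graded by $K_0(\ct)$, has the basis $z_X$ with $X\in\Iso(\ct)$, and its product is
\begin{equation}\label{eq Toen}
z_Xz_Y=v^{\varepsilon(X,Y)}\sum_{\delta\in\Hom(X,Y[1])}z_{E_\delta}.
\end{equation}
For this algebra we always take $F=[-t]$ with $t>0$ odd, and
\begin{equation}\label{eq odd theta}
\theta(x,y)=v^{-\chi(x,y)-\chi(y,x)}.
\end{equation}
Condition \eqref{eq theta} holds because $F=-1$ on $K_0(\ct)$. After adjoining $v^{1/2}$, one can remove $\theta$ from the trace relation by rescaling each homogeneous $x$ by $v^{\chi(x,x)/2}$.

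\begin{theorem}\label{thm orbit}
Let $F$ be wandering. Each of the three algebras above is local, so its twisted cocenter is an associative algebra. Moreover:
\begin{itemize}
\item[(1)] $\ch(\ce)_F$ has the basis $\{\tr[X]\mid X\in\Iso(\ce/F)\}$;
\item[(2)] $\ch_q(\ct)_F$ is free over a twisted group algebra of $\Gamma_F$, with the basis $\{\tr(w_{0,X})\mid X\in\Iso(\ct/F)\}$;
\item[(3)] $\DHall(\ct)_F$ has the basis $\{\tr(z_X)\mid X\in\Iso(\ct/[t])\}$.
\end{itemize}
In each case the representatives $X$ may be chosen arbitrarily.
\end{theorem}
\begin{proof}
Take $G=0$ in (1) and (3), and $G=\Gamma$ in (2). For fixed $\alpha\in\Gamma$ and $W$, the numbers $p_\alpha(F^nW)$ and $m_\alpha(F^nW)$ vanish for $|n|\gg0$. So if $F\alpha=\alpha$, then $p_\alpha=m_\alpha=0$, and $d_\alpha=0$ because $F$ has no finite orbit on $I$. In each product formula, $\delta=0$ supplies the leading term required in Definition \ref{def triangular}, and Lemma \ref{lem orbit}(2) applies to the other terms. Thus the three bases are triangular.

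Put $Y'=F^nY$ with $n\gg0$. In (1), both products of $[X]$ and $[Y']$ equal $[X\oplus Y']$. In (2), both products of $w_{\alpha,X}$ and $w_{F^n\beta,Y'}$ equal $w_{\alpha+F^n\beta,X\oplus Y'}$, since the exponent in \eqref{eq CDX} vanishes. In (3), we have $\Hom(X,Y'[i])=0$ for $i\leq1$ and $\Hom(Y',X[i])=0$ for $i\geq1$. These vanishings imply
\begin{equation}\label{eq far}
z_Xz_{Y'}=v^{\chi(X,Y')}z_{X\oplus Y'},\qquad z_{Y'}z_X=v^{-\chi(Y',X)}z_{X\oplus Y'},
\end{equation}
which is \eqref{eq local}. Now apply Proposition \ref{prop product}, Theorem \ref{thm basis} and Lemma \ref{lem orbit}(1).
\end{proof}

In particular, (2) gives a Hall algebra for the root category $\cd^b(R)/[2]$ of any finite-dimensional algebra $R$ of finite global dimension, without adding any cones to this category.

\section{Filtered representations}\label{sec filtered}
\subsection{The embedding of Ringel-Hall algebras}
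Let $\ca$ be an exact category and $\Lambda=\bigoplus_{m\in\Z}\Lambda_m$ a finitely generated graded $k$-algebra. An object of $\rep_\Lambda\ca$ is an object $X$ of $\ca$ with an algebra homomorphism $\Lambda\to\End_\ca(X)$. An object of $\rep^\Z_\Lambda\ca$ is such a representation $Y$ with a finite decomposition $Y=\bigoplus_nY_n$ in $\ca$ satisfying $\Lambda_mY_n\subseteq Y_{m+n}$. Both categories are exact, with the conflations inherited from $\ca$. Their $\Ext^1$-spaces are finite because $\Lambda$ is finitely generated.

Define $F$ by $(FY)_n=Y_{n-1}$, and let $\pi:\rep^\Z_\Lambda\ca\to\rep_\Lambda\ca$ forget the grading. Fix $c\geq1$ such that $\Lambda$ is generated in degrees $[-c,c]$. Graded objects whose supports are more than $c$ apart have no morphisms or extensions between them, so $F$ is wandering. The functor $\pi$ identifies the orbit category with a full subcategory of $\rep_\Lambda\ca$, whose objects are called \emph{gradable}. By Lemma \ref{lem orbit}(1), direct summands of gradable objects are gradable.

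A \emph{filtration} of $X\in\rep_\Lambda\ca$ is a chain $\cdots\supseteq X_n\supseteq X_{n+1}\supseteq\cdots$ of admissible inclusions in $\ca$ such that
$$X_n=X\ \ (n\ll0),\qquad X_n=0\ \ (n\gg0),\qquad\Lambda_mX_n\subseteq X_{m+n}.$$
Then $\gr X=\bigoplus_nX_n/X_{n+1}$ is an object of $\rep^\Z_\Lambda\ca$.

We regard elements of a Ringel-Hall algebra as finitely supported functions on isomorphism classes, by identifying $[X]$ with $|\Aut X|\,1_X$. By the Riedtmann-Peng formula, the product becomes $(f\diamond g)(X)=\sum f(X/X'')g(X'')$, summed over the admissible subobjects $X''$ of $X$. Define
\begin{equation}\label{eq iota}
\iota:\ch(\rep^\Z_\Lambda\ca)\to\ch(\rep_\Lambda\ca),\qquad\iota(f)(X)=\sum_{\text{filtrations of }X}f(\gr X).
\end{equation}
The sum is finite because $\ca$ is Hom-finite. The function $\iota(f)$ has finite support, since the pieces of a given $\gr X$ have finitely many iterated extensions in $\ca$ and each of these carries finitely many actions of $\Lambda$. Clearly $\iota(1)=1$.

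\begin{proposition}\label{prop iota}
For all $f,g$ we have
\begin{itemize}
\item[(1)] $\iota(f\diamond g)=\iota(F(g)\diamond f)$;
\item[(2)] $\iota(f\diamond F^N(g))=\iota(f)\diamond\iota(g)$ for $N\gg0$.
\end{itemize}
\end{proposition}
\begin{proof}
(1) Consider the pairs of filtrations $(X_n)$, $(X'_n)$ of $X$ which interlace in a chain of admissible inclusions
$$\cdots\supseteq X'_n\supseteq X_n\supseteq X'_{n+1}\supseteq X_{n+1}\supseteq\cdots.$$
Put $Y'_n=X_n/X'_{n+1}$ and $Y''_n=X'_{n+1}/X_{n+1}$. Such a pair is the same as a filtration $(X_n)$ together with an admissible subobject $Y''$ of its associated graded object, the quotient being $Y'$. It is also the same as a filtration $(X'_n)$ together with an admissible subobject $Y'$ of its associated graded object, the quotient being $FY''$. So both sides of (1) take the value $\sum f(Y')g(Y'')$ at $X$.

(2) Let $f$ and $g$ be supported on objects concentrated in degrees $[a,b]$, and let $a+N>b+c+1$. Then $f\diamond F^Ng$ takes the value $f(Y')g(Y'')$ on $Y'\oplus F^NY''$, for $Y',Y''$ concentrated in $[a,b]$, and vanishes on all other objects.

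A filtration with $\gr X\cong Y'\oplus F^NY''$ is constant for $b+1\leq n\leq a+N$, say with value $X''$. This interval has length greater than $c$, so $X''$ is stable under $\Lambda$. We obtain a filtration of $X/X''$ with graded object $Y'$ and, after shifting the indices by $N$, a filtration of $X''$ with graded object $Y''$.

Conversely, given $X''$ and two such filtrations, let $X_n$ be the preimage of $(X/X'')_n$ for $n\leq a+N$, and let $X_n=X''_{n-N}$ for $n\geq b+1$. The two rules agree where both apply. If $|m|\leq c$, one rule covers both $n$ and $m+n$, so $\Lambda_mX_n\subseteq X_{m+n}$. These constructions are mutually inverse, and (2) follows.
\end{proof}

\begin{lemma}\label{lem leading}
Suppose that the gradable object $X=\pi Z$ has a filtration with $\gr X\cong Y$. Then $e(Z)<e(Y)$ or $X\cong\pi Y$.
\end{lemma}
\begin{proof}
For filtered representations $X',X''$, filter $\Hom(X',X'')$ by the subspaces $\{\varphi\mid\varphi X'_n\subseteq X''_{m+n}\text{ for all }n\}$. The associated graded space embeds in $\bigoplus_m\Hom(\gr X',F^{-m}\gr X'')$. Filter $\pi Z$ and $\pi Y$ by their gradings, and $X$ by the given filtration. The pairs $(X,\pi Z)$ and $(\pi Y,X)$ then yield
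$$e(Z)=\dim\Hom(X,\pi Z)\leq h(Y,Z)=\dim\Hom(\pi Y,X)\leq e(Y).$$
If equality holds, then $1_Y$ lifts to a filtered morphism $\pi Y\to X$. This is an isomorphism by the five lemma.
\end{proof}

\begin{theorem}\label{thm embedding}
Let $\cg=F\cg$ be a full subcategory of $\rep^\Z_\Lambda\ca$ closed under extensions and direct summands. Then $\iota$ induces an injective algebra homomorphism
$$\ch(\cg)_F\longrightarrow\ch(\rep_\Lambda\ca).$$
Restriction of functions maps its image bijectively onto the space of finitely supported functions on $\Iso(\pi\cg)$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop iota}, the map $\iota$ descends to the twisted cocenter and is multiplicative. Choose representatives $Y$ of $\Iso(\cg/F)=\Iso(\pi\cg)$. The value $\iota[Y](\pi Y)$ is positive, because the grading of $Y$ gives a filtration. By Lemma \ref{lem leading}, every other $\pi Z$ in the support of $\iota[Y]$ has $e(Z)<e(Y)$. So the composite of $\iota$ and restriction sends the basis of Theorem \ref{thm orbit}(1) to a basis.
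\end{proof}

\begin{example}
Let $\Lambda=k[x]$ and let $\ca$ consist of the finite-dimensional vector spaces. If $\deg x=1$, only nilpotent modules have filtrations. The theorem then identifies the classical Hall algebra with the twisted cocenter of the Hall algebra of the infinite linear quiver. If $\deg x=-1$ and $S$ is one-dimensional, then $\iota(1_S)$ is the characteristic function of all $q$ one-dimensional modules, of which only one is gradable. So in general the image of $\iota$ is not spanned by gradable objects.
\end{example}

\subsection{The case of $\Z/t$-graded complexes}
For $t\geq1$, let $\Lambda(t)$ be the path algebra of the cyclic quiver with arrows $d^i:i\to i+1$, $i\in\Z/t$, modulo all paths of length two. Give $d^{t-1}$ degree $1$ and the other arrows degree $0$. Then $\rep_{\Lambda(t)}\ca$ is the category $\cc_{\Z/t}(\ca)$ of $\Z/t$-graded complexes. We identify $\rep^\Z_{\Lambda(t)}\ca$ with the category $\cc^b(\ca)$ of bounded complexes, by placing the part of $Y_n$ at the vertex $i\in[0,t-1]$ in cohomological degree $i+tn$. The functor $F$ raises cohomological degrees by $t$ and is isomorphic to $[-t]$.

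Call a bounded complex $Y$ \emph{short} if it is concentrated in degrees $[0,t]$. For a short $Y$ and a conflation $\xi:Y^t\rightarrowtail E\twoheadrightarrow Y^0$, let $Y(\xi)$ be the $\Z/t$-graded complex with components $E,Y^1,\dots,Y^{t-1}$. Its differentials are those of $Y$, composed with $E\twoheadrightarrow Y^0$ and $Y^t\rightarrowtail E$ at the two ends. For $t=1$ the differential is thus $E\to Y^0\to Y^1\to E$. For $B,C\in\ca$ put $\langle B,C\rangle=|\Hom(B,C)|/|\Ext^1(B,C)|$. The symbol $\avg$ denotes the mean over a finite set.

\begin{lemma}\label{lem short}
Let $Y$ be short.
\begin{itemize}
\item[(1)] $\displaystyle\iota[Y]=\langle Y^0,Y^t\rangle^{-1}\avg_{\xi\in\Ext^1(Y^0,Y^t)}[Y(\xi)]$.
\item[(2)] Let $\ca$ be hereditary abelian. Then $\Im d^i_{Y(\xi)}\cong\Im d_Y^i$ for $0\leq i<t$, and $H^i(Y(\xi))\cong H^i(Y)$ for $0<i<t$. The object $H^0(Y(\xi))$ is the middle term of the image of $\xi$ under the surjective linear map
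$$\Ext^1(Y^0,Y^t)\longrightarrow\Ext^1(H^0(Y),H^t(Y)).$$
\end{itemize}
\end{lemma}
\begin{proof}
(1) By \eqref{eq iota}, the coefficient of $[X]$ in $\iota[Y]$ is $|\Aut Y|/|\Aut X|$ times the number of filtrations of $X$ with $\gr X\cong Y$. Hence $\iota[Y]$ is the sum of $[X]$ over the isomorphism classes of filtered complexes $X$ equipped with an isomorphism $\gr X\cong Y$, each class being divided by the order of its automorphism group. In such a complex, $X^i=Y^i$ for $0<i<t$, and $X^0$ is an extension $\xi$ of $Y^0$ by $Y^t$. The filtration condition says that $d^0$ vanishes on $Y^t$ and that $d^{t-1}$ has its image in $Y^t$. So $X=Y(\xi)$. The automorphisms are those of the extension $\xi$, and there are $|\Hom(Y^0,Y^t)|$ of them.

(2) The kernel of $d^0_{Y(\xi)}$ is the preimage of $H^0(Y)$ in $E$, and the image of $d^{t-1}_{Y(\xi)}$ is $\Im d_Y^{t-1}\subseteq Y^t$. This describes $H^0(Y(\xi))$, and the other homologies and the images are unchanged. The displayed map is surjective because $\Ext^2_\ca=0$.
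\end{proof}

\section{Main results}\label{sec main}
\subsection{Bridgeland's Hall algebras of arbitrary algebras}
For a Frobenius category $\ce$, the semi-derived Hall algebra $\SDH(\ce)$ of \cite{Gor} is the localization of $\ch(\ce)$ at the classes of the projective objects. If $P$ is projective, then $[P]\diamond[X]$ and $[X]\diamond[P]$ are nonzero multiples of $[P\oplus X]$. So $\SDH(\ce)$ contains $\ch(\ce)$, and it is free over the quantum torus of projectives on the objects without projective summands.

Let $\Lambda$ be finite-dimensional and let all conflations of $\ca$ split. Call a graded representation \emph{induced} if it is a direct summand of a finite sum of objects $F^n(\Lambda\otimes_kV)$ with $V\in\ca$. Let $\cg=F\cg\subseteq\rep^\Z_\Lambda\ca$ and $\cm\subseteq\rep_\Lambda\ca$ be Frobenius full subcategories, closed under extensions and direct summands. We assume that
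\begin{itemize}
\item[(a)] the projective objects of $\cg$ are induced, and $\pi$ sends them to projective objects of $\cm$;
\item[(b)] a representation $X$ lies in $\cm$ if it has a filtration with $\gr X\in\cg$.
\end{itemize}
The main example is $\cg=\cc^b(\cp)$ and $\cm=\cc_{\Z/t}(\cp)$, where $\cp$ is the category of finitely generated projective modules over any finite-dimensional algebra $R$. If $t=2$ and $R$ has finite global dimension, then $\SDH(\cm)$ is the untwisted form of Bridgeland's Hall algebra \cite{Br}.

\begin{theorem}\label{thm Frobenius}
The map $\iota$ extends to an embedding of algebras
$$\SDH(\cg)_F\longrightarrow\SDH(\cm).$$
It is an isomorphism if and only if every object of $\cm$ is gradable. In particular, for every $R$ and $t$, the algebra $\SDH(\cc_{\Z/t}(\cp))$ has a subalgebra which is free over the quantum torus on the objects of the orbit category $\ck^b(\cp)/[t]$.
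\end{theorem}
\begin{proof}
The algebra $A=\SDH(\cg)$ is local, because $\ch(\cg)$ is. Let $G$ be the free abelian group on the indecomposable projectives of $\cg$. Define $I$ and $e$ in the stable category, in which a nonsplit conflation becomes a nonsplit triangle. By Lemma \ref{lem orbit}, the natural basis of $A$ is triangular. Theorem \ref{thm basis}, applied to $\ch(\cg)$ and to $A$, shows three things: $\ch(\cg)_F\to A_F$ is injective, each $\tr[P]$ with $P$ projective is invertible in $A_F$, and each element of $A_F$ has the form $\tr[P]^{-1}\circ x$ with $x\in\ch(\cg)_F$. Thus $A_F$ is the Ore localization of $\ch(\cg)_F$ at the nonzero multiples of the $\tr[P]$.

Let $X$ be filtered. A morphism $F^n(\Lambda\otimes V)\to\gr X$ is a morphism $V\to X_n/X_{n+1}$ in $\ca$. It lifts to $X_n$ since conflations split, and so it comes from a filtered morphism $\pi F^n(\Lambda\otimes V)\to X$. If $\gr X=P$ is projective, it follows from (a) that $1_P$ lifts to a filtered morphism $\pi P\to X$, which is an isomorphism. Hence $\iota[P]$ is a nonzero multiple of the unit $[\pi P]$. By (b), Theorem \ref{thm embedding} embeds $\ch(\cg)_F$ in $\ch(\cm)$. This embedding therefore extends to an embedding of the localizations.

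If all objects of $\cm$ are gradable, then the image contains $\ch(\cm)$ by Theorem \ref{thm embedding}, where gradable means that the object lies in $\pi\cg$. It also contains the inverses of the projective classes: if $\pi Y$ is projective in $\cm$, then $Y$ is projective in $\cg$, because the degree zero part of a splitting is a splitting. Conversely, suppose that $[X]$ lies in the image. Then $[\pi P\oplus X]\in\iota(\ch(\cg))$ for some $P$. Its restriction to $\Iso(\pi\cg)$ is nonzero by Theorem \ref{thm embedding}, so $\pi P\oplus X$ and $X$ lie in $\pi\cg$. The last assertion follows from Theorem \ref{thm basis}(2).
\end{proof}

\subsection{Semi-derived Ringel-Hall algebras}
For the rest of the paper $\ca$ is a hereditary abelian category, which need not have enough projectives. Let $\SDH_\Z(\ca)$ be the modified Ringel-Hall algebra of \cite{LP1}, and let $\SDH_{\Z/t}(\ca)$ be the semi-derived Ringel-Hall algebra of \cite{LP2}. They are localizations of quotients of $\ch(\cc^b(\ca))$ and $\ch(\cc_{\Z/t}(\ca))$. Both have the following properties, proved in \cite[Sections 2 and 3]{LP1} and \cite[Sections 2 and 3]{LP2}.
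\begin{itemize}
\item[(S1)] The element $[Y]$ depends only on the objects $H^i(Y)$ and on the classes of the $\Im d^i_Y$ in $K_0(\ca)$.
\item[(S2)] If $Y$ or $Y'$ is acyclic, then $[Y]\diamond[Y']=\langle Y,Y'\rangle^{-1}[Y\oplus Y']$. For acyclic $K$ these Euler forms are
$$\langle K,Y\rangle=\prod_i\langle\Im d^i_K,Y^i\rangle,\qquad\langle Y,K\rangle=\prod_i\langle Y^{i+1},\Im d^i_K\rangle.$$
\item[(S3)] The acyclic classes $[K]$ and their inverses generate a twisted group algebra of $\bigoplus_iK_0(\ca)$, in which $[K]$ has degree $(\Im d_K^i)_i$. The algebra is free over this quantum torus on the complexes with zero differential. It is generated by the torus and the stalk complexes.
\end{itemize}
For complexes $Z,Z'$ with zero differential, both bounded or both periodic, one has
\begin{equation}\label{eq Ext}
\Ext^1(Z,Z')=\bigoplus_i\Ext^1_\ca(Z^i,Z'^i)\oplus\bigoplus_i\Hom_\ca(Z^i,Z'^{i+1}).
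\end{equation}
The first summand records the components of an extension, and the second its differential. This space equals $\Hom(Z,Z'[1])$ in the derived category $\cd^b(\ca)$, respectively $\cd_{\Z/t}(\ca)$, and there every complex is isomorphic to its homology. For the periodic case see \cite[Propositions 2.2 and 5.5]{LP2}.

Call a bounded complex \emph{reduced} if it has zero differential and is concentrated in degrees $[0,t-1]$. The reduced complexes represent the objects of $\cd^b(\ca)/F$, and $\pi$ identifies them with the $\Z/t$-graded complexes with zero differential.

\begin{theorem}\label{thm SDH}
For every $t\geq1$ there is an isomorphism of algebras
$$\Psi:\SDH_\Z(\ca)_F\xrightarrow{\ \sim\ }\SDH_{\Z/t}(\ca)$$
such that $\Psi(\tr[Y])=\langle Y^0,Y^t\rangle^{-1}\avg_\xi[Y(\xi)]$ for every short complex $Y$. In particular, $\Psi(\tr[Z])=[\pi Z]$ for reduced $Z$.
\end{theorem}
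\begin{proof}
The algebra $A=\SDH_\Z(\ca)$ is local, because $\ch(\cc^b(\ca))$ is. Put $G=\bigoplus_{i\in\Z}K_0(\ca)$, and define $I$ and $e$ in $\cd^b(\ca)$. By (S1)--(S3), \eqref{eq Ext} and Lemma \ref{lem orbit}, the basis in (S3) is triangular. So $A_F$ is free over a twisted group algebra $\T$ of $K_0(\ca)^t$, on the elements $\tr[Z]$ with $Z$ reduced.

Let $\sigma$ be the composite of $\iota$ with the natural map $\ch(\cc_{\Z/t}(\ca))\to\SDH_{\Z/t}(\ca)$. It factors through an algebra homomorphism on $\ch(\cc^b(\ca))_F$. By Lemma \ref{lem short} and (S1), the element $\sigma[Y]$ for short $Y$ depends only on the homology of $Y$ and the classes of the $\Im d_Y^i$.

\emph{Step 1.} Let $Y,Y'$ be short, one of them acyclic. Put
$$\lambda=\frac{\langle\pi Y,\pi Y'\rangle}{\langle Y^0,Y'^t\rangle\langle Y'^0,Y^t\rangle}.$$
We claim that
\begin{equation}\label{eq torus}
\tr[Y\oplus Y']=\lambda\,\tr[Y]\circ\tr[Y'],\qquad\sigma[Y\oplus Y']=\lambda\,\sigma[Y]\diamond\sigma[Y'].
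\end{equation}
Set $a_m=\tr[Y\oplus F^mY']$. By (S2) and the trace relation,
$$\langle Y,F^mY'\rangle^{-1}a_m=\langle F^{m+1}Y',Y\rangle^{-1}a_{m+1}.$$
Also $a_m=\tr[Y]\circ\tr[Y']$ for $m\gg0$. So the first identity holds with the scalar
$$\prod_{m\geq0}\langle Y,F^mY'\rangle\Big/\prod_{m\geq1}\langle Y',F^{-m}Y\rangle.$$
The formulas in (S2) give $\langle\pi Y,\pi Y'\rangle=\prod_{m\in\Z}\langle Y,F^mY'\rangle$. They also give $\langle Y,F^{-1}Y'\rangle=\langle Y^0,Y'^t\rangle$ and $\langle Y,F^{-m}Y'\rangle=1$ for $m\geq2$, and likewise with $Y$ and $Y'$ exchanged. Hence the scalar is $\lambda$.

For the second identity, Lemma \ref{lem short}(2) and (S1) show that the mean of $[(Y\oplus Y')(\eta)]$ over all $\eta$ equals the mean of $[Y(\xi)\oplus Y'(\xi')]$ over all $\xi,\xi'$. By (S2), the latter class is $\langle\pi Y,\pi Y'\rangle[Y(\xi)]\diamond[Y'(\xi')]$. It remains to use Lemma \ref{lem short}(1) and to expand $\langle Y^0\oplus Y'^0,Y^t\oplus Y'^t\rangle$.

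\emph{Step 2.} For a short acyclic $K$, the elements $\tr[K]$ and $\sigma[K]=\langle K^0,K^t\rangle^{-1}[\pi K]$ are homogeneous units of the two quantum tori. They have the same degree $(\Im d_K^i)_{0\leq i<t}$ and depend only on it. By \eqref{eq torus}, the two families multiply by the same rule. The tori are the Ore localizations of the spans of these families. So $\tr[K]\mapsto\sigma[K]$ extends to an isomorphism of tori. Let $\Psi$ be the isomorphism of free left modules over the tori which sends $\tr[Z]$ to $\sigma[Z]=[\pi Z]$ for reduced $Z$.

\emph{Step 3.} We show that $\Psi(\tr[Y])=\sigma[Y]$ for all short $Y$. Neither side changes if $Y$ is replaced by the sum of its homology and a short acyclic complex with the same images. By \eqref{eq torus} we may therefore assume that $Y$ has zero differential. Write $Y=Z\oplus FU$, where $Z$ is reduced and $U$ is a stalk complex in degree $0$. By \eqref{eq Ext}, in $\ch(\cc^b(\ca))$ we have $[Y]=[FU]\diamond[Z]$, while $[Z]\diamond[U]$ is a combination of reduced complexes. Each of $\tr$ and $\sigma$ takes equal values on these two products. This proves the claim.

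\emph{Step 4.} Let $S$ be the set of $y\in A_F$ such that $\Psi(x\circ y)=\Psi(x)\diamond\Psi(y)$ for all $x$. It is a subalgebra on which $\Psi$ is multiplicative. By left linearity, membership may be tested on $x=\tr[Z]$ with $Z$ reduced. Steps 1 and 3 show that $S$ contains $\tr[K]$ for short acyclic $K$. It then contains the inverses as well, so $\T\subseteq S$.

Let $U$ be a stalk complex in a degree $j\in[1,t]$. For $m\geq1$, the complex $F^mU$ lies in degree at least $t+1$, so its class commutes with $[Z]$ in $\ch(\cc^b(\ca))$. By Proposition \ref{prop product}, the identity $\tr[Z]\circ\tr[U]=\tr([Z]\diamond[U])$ holds already in $\ch(\cc^b(\ca))_F$. Since $[Z]\diamond[U]$ is a combination of short complexes, Step 3 gives
$$\Psi(\tr[Z]\circ\tr[U])=\sigma([Z]\diamond[U])=\sigma[Z]\diamond\sigma[U].$$
So $\tr[U]\in S$. By (S3), the subalgebra $\Psi(S)$ is all of $\SDH_{\Z/t}(\ca)$. As $\Psi$ is bijective, $S=A_F$.
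\end{proof}

Lu and Peng \cite{LuP} proved that $\SDH_{\Z/2}(\ca)$, twisted by the square root of the componentwise Euler form, is the Drinfeld double of the twisted extended Ringel-Hall algebra of $\ca$. The case $t=2$ therefore gives the following.

\begin{corollary}\label{cor double}
Up to this twist, the Drinfeld double of the twisted extended Ringel-Hall algebra of $\ca$ is the twisted cocenter of $\SDH_\Z(\ca)$ with respect to $[-2]$.
\end{corollary}

\subsection{Odd-periodic derived Hall algebras}
Let $t$ be odd. In the normalization of \cite[Section 4]{LP2}, the Xu-Chen algebra $\DHall_{\Z/t}(\ca)$ has the basis $u_X$ with $X\in\Iso(\cd_{\Z/t}(\ca))$, and
$$u_Xu_Y=v^{\bar\varepsilon(X,Y)}\sum_{\delta\in\Hom(X,Y[1])}u_{E_\delta},\qquad\bar\varepsilon(X,Y)=-\sum_{i=0}^{t-1}(-1)^i\dim\Hom(X[i],Y).$$
It is generated by the stalk complexes \cite[Propositions 4.1--4.3]{LP2}. Recall that the twisted cocenter of $\DHall(\cd^b(\ca))$ is formed with the bicharacter \eqref{eq odd theta}.

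\begin{theorem}\label{thm odd}
For every odd $t\geq1$, the assignment $\tr(z_Z)\mapsto u_{\pi Z}$ on reduced complexes defines an isomorphism of algebras
$$\Phi:\DHall(\cd^b(\ca))_F\xrightarrow{\ \sim\ }\DHall_{\Z/t}(\ca).$$
\end{theorem}
\begin{proof}
The map $\Phi$ is bijective by Theorem \ref{thm orbit}(3). We first show that
\begin{equation}\label{eq Phi}
\Phi(\tr z_Y)=\avg_{\xi\in\Ext^1(Y^0,Y^t)}u_{Y(\xi)}\qquad\text{for short }Y.
\end{equation}
By Lemma \ref{lem short}(2) we may assume that $Y=Z\oplus FC$, where $Z$ is reduced and $C\in\ca$ sits in degree $0$. Put $r=\dim\Ext^1(Z^0,C)$. The space $\Hom(FC,Z[i])$ vanishes for $i\geq1$, so $\varepsilon(FC,Z)=-\chi(FC,Z)=\chi(C,Z)$. The space $\Hom(Z,C[i])$ vanishes for $i\geq2$ and equals $\Ext^1(Z^0,C)$ for $i=1$, so $\varepsilon(Z,C)=-\chi(Z,C)-2r$. By \eqref{eq Toen} and the trace relation,
$$\tr z_Y=v^{-\chi(C,Z)}\tr(z_{FC}z_Z)=v^{\chi(Z,C)}\tr(z_Zz_C)=q^{-r}\sum_{\xi\in\Ext^1(Z^0,C)}\tr z_{E_\xi}.$$
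Here $E_\xi$ is reduced and $\pi E_\xi=Y(\xi)$. This proves \eqref{eq Phi}.

As in Step 4 above, it now suffices to prove that
\begin{equation}\label{eq goal}
\Phi(\tr z_Z\circ\tr z_U)=u_{\pi Z}u_{\pi U}
\end{equation}
for reduced $Z$ and $U=B[-j]$, where $B\in\ca$ and $1\leq j\leq t$. The relations \eqref{eq far} hold for $Z$ and $F^mU$ for all $m\geq1$. So the left side of \eqref{eq goal} is $\Phi(\tr(z_Zz_U))$. For $\delta\in\Hom(Z,U[1])$, let $Y_\delta$ be the middle term of the corresponding extension \eqref{eq Ext} of complexes. It is short, so
\begin{equation}\label{eq left}
\Phi(\tr(z_Zz_U))=v^{\varepsilon(Z,U)}\sum_\delta\avg_\xi u_{Y_\delta(\xi)}.
\end{equation}

We compare the exponents. By \eqref{eq Ext}, $\Hom(\pi Z,\pi U[i])=\bigoplus_m\Hom(Z,U[i+mt])$. Thus $\varepsilon(Z,U)$ and $\bar\varepsilon(\pi Z,\pi U)$ are both signed sums of the numbers $\dim\Hom(Z,U[i])$. Since $t$ is odd, the signs agree for $1-t\leq i\leq t$. For $i=t+1$ they are $+1$ and $-1$ respectively. The only space outside the range $1-t\leq i\leq t$ that can be nonzero is $\Hom(Z,U[t+1])=\Ext^1(Z^0,B)$, which occurs for $j=t$.

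\emph{Case I: $j<t$.} The exponents agree and $Y_\delta^t=0$. By \eqref{eq Ext}, $\pi$ is a bijection from the extensions of $Z$ by $U$ to those of $\pi Z$ by $\pi U$. So \eqref{eq left} equals $u_{\pi Z}u_{\pi U}$.

\emph{Case II: $j=t$.} Now $\delta$ runs through $\Hom(Z^{t-1},B)$ and $\xi$ through $\Ext^1(Z^0,B)$. By \eqref{eq Ext}, the pair $(\xi,\delta)$ runs through $\Hom(\pi Z,\pi U[1])$, and its middle term is $Y_\delta(\xi)$. Moreover
$$v^{\varepsilon(Z,U)}=v^{\bar\varepsilon(\pi Z,\pi U)}\,|\Ext^1(Z^0,B)|.$$
The last factor turns the mean in \eqref{eq left} into a sum, and \eqref{eq goal} follows.
\end{proof}

Finally, let $\ca$ be the category of finite-dimensional representations of a finite acyclic quiver, with simple objects $S_i$. Let $\cb\subseteq\DHall(\cd^b(\ca))$ be the subalgebra generated by the elements $z_{i,m}=z_{S_i[-m]}$. In Dynkin type $\cb$ is the whole algebra, which is the quantum Grothendieck ring of \cite{HL} specialized at $v$. By \cite{CLR} (see also \cite{CLiR}), the subalgebra of $\DHall_{\Z/1}(\ca)$ generated by the $u_{S_i}$ is the split $\imath$quantum group of the quiver, specialized at $v$ and with the parameters chosen there.

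\begin{corollary}\label{cor iquantum}
For odd $t$, the twisted cocenter $\cb_F$ is isomorphic to the subalgebra of $\DHall_{\Z/t}(\ca)$ generated by the shifts of the simple objects. For $t=1$ it is the split $\imath$quantum group.
\end{corollary}
\begin{proof}
Call $m$ the position of $z_{i,m}$. By \eqref{eq Toen},
\begin{equation}\label{eq boson}
z_{i,m}z_{j,n}\in\K^\times z_{j,n}z_{i,m}+\K\qquad(m<n).
\end{equation}
Let $W$ be the span of the words in the generators with all positions in $[0,t-1]$. We claim that $\tr(W)=\cb_F$. Since $\tr\circ F=\tr$, it suffices to treat words with nonnegative positions, and we use induction on the sum of the positions. By \eqref{eq boson} we may assume that the first letter has the largest position. If this is at least $t$, the trace relation moves the letter to the end and lowers its position by $t$. This proves the claim.

The space $W$ lies in the span of the $z_Z$ with $Z$ reduced. So it injects into $\DHall(\cd^b(\ca))_F$, and hence so does $\cb_F$.

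Let $w\in W$ be a word and $g\in W$ a generator. For $n\geq1$, relation \eqref{eq boson} shows that $F^ng$ commutes with $w$ up to a nonzero scalar and words of $W$ shorter than $w$. Apply this and the trace relation alternately. It follows that $\tr(wg)$ is a nonzero multiple of $\tr(w)\circ\tr(g)$, modulo traces of shorter words of $W$. Thus the elements $\tr(z_{i,m})$ with $0\leq m<t$ generate $\cb_F$. Theorem \ref{thm odd} completes the proof.
\end{proof}

\begin{remark}
Theorem \ref{thm orbit} uses only the triangles of $\ct$, whereas the comparison theorems use models by complexes or graded representations. Suppose that $\ct/F$ is triangulated and the projection is exact, but no such model is given. We do not know whether $\ch_q(\ct)_F$ is then always isomorphic to $\ch_q(\ct/F)$.
\end{remark}

\end{document}
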